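# Sharp stability of the negative Sigma constant of three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed oriented 3-manifold with negative Sigma constant (Yamabe invariant). Suppose a metric comes within $\delta$ of minimizing Anderson's scalar curvature functional. We show that it is almost isometric to the hyperbolic part of the geometric decomposition of $M$, outside a set whose volume and boundary area are $O(\delta)$. If the hyperbolic part is closed, the boundary area is $O(\delta^2)$. These exponents are optimal. We assume no tameness, curvature bound or irreducibility.

## 1. Introduction

Let $M$ be a closed connected oriented 3-manifold with $\sigma(M)<0$. Let $(H,h)$ be its *hyperbolic part*: the disjoint union of the hyperbolic pieces of its prime summands, with their complete metrics of curvature $-1$. Put $V=\operatorname{Vol}_h(H)$. For $3/2<p\le\infty$ set
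$$\mathcal S_p(g)=\operatorname{Vol}(g)^{2/3-1/p}\,\|R_-\|_{L^p(g)},\qquad R_-=\max(-R_g,0),$$
where $R_g$ is the scalar curvature. Then $\mathcal S_2$ is the functional $\mathcal S^2_-$ of [A1].

### Known results

Anderson's main theorem [A1, Theorem 0.2] assumes that $M$ is *tame*: some minimizing sequence for $\mathcal S_2$ has trace-free Ricci curvature bounded in $L^2$. He shows that a specially chosen minimizing sequence converges to $h$ on $H$ and collapses the rest of $M$. This gives the geometric decomposition and the formula
$$\inf\mathcal S_2=|\sigma(M)|=6V^{2/3}.$$

Perelman's work [P] gives the decomposition and the formula without tameness; see [A2] and [KL, §93]. In particular, $R_g\ge-6$ implies $\operatorname{Vol}(g)\ge V$. This determines the infimum, but it does not describe the metrics that nearly attain it.

The best result I know on that question is due to Mondal and Yau [MY]. They treat the case where $M=H$ is closed hyperbolic, $R_{g_i}\ge-6$ and $\operatorname{Vol}(g_i)\to V$. They obtain $C^0$ convergence to $h$ outside sets $Z_i$ of small volume, and they point out that they have no estimate for the area of $\partial Z_i$.

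Stability after removing a set of small boundary area was established by Dong and Song [DS] for the positive mass theorem, and by Song [S] for volume entropy. The area bound matters: any two closed 3-manifolds of equal volume are almost isometric off sets of small volume, as one sees by cutting both into small, nearly Euclidean cubes.

### New results

**Theorem A.** *There is a constant $C=C(H,p)$ with the following property. Let $M$ have hyperbolic part $H\neq\emptyset$, let $\delta>0$, and let $g$ be a smooth metric on $M$ satisfying one of:*

* (a) $R_g\ge-6$ *and* $\operatorname{Vol}(g)\le V+\delta$;
* (b) $\operatorname{Vol}(g)=V$ *and* $\mathcal S_p(g)\le(1+\delta)|\sigma(M)|$.

*Then there are a Lipschitz function $W:H\to[0,1]$, equal to $1$ outside a compact set, and a smooth embedding $\Phi:\{W<1\}\to M$ such that:*

1. $\int_H(W^2+|\nabla W|^2)\,dV_h\le C\delta$;
2. $e^{-W}h\le\Phi^*g\le e^{W}h$;
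3. $\operatorname{Vol}_g(M\setminus\Phi(A))\le C(\delta+\operatorname{Vol}_h(H\setminus A))$ *for every measurable* $A\subset\{W<1\}$;
4. *a loop in $\{W<1\}$ is contractible in $H$ if and only if its image is contractible in $M$.*

By the Jørgensen–Thurston theorem, only finitely many $H$ have a given volume. So $C$ depends only on $\sigma(M)$ and $p$.

**Corollary B.** *For each $\varepsilon\in(0,1)$ there is a compact smooth domain $U\subset\{W<\varepsilon\}$ such that, with $Z=M\setminus\Phi(U)$,*
$$e^{-\varepsilon}h\le\Phi^*g\le e^{\varepsilon}h\ \text{ on }U,\qquad \int_U|\Phi^*g-h|^2\,dV_h\le C\delta,$$
$$\operatorname{Vol}_g(Z)+\operatorname{Vol}_h(H\setminus U)+\operatorname{Area}_g(\partial Z)\le C\delta/\varepsilon^2 .$$
*If $H$ is closed, then also*
$$\operatorname{Area}_g(\partial Z)\le C\delta^2/\varepsilon^4,\qquad \operatorname{Vol}_h(H\setminus U)\le C\delta^3/\varepsilon^6 .$$

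Taking $\varepsilon=\delta^{1/4}$ shows that *every* minimizing sequence for Anderson's functional, scaled to volume $V$, converges uniformly to $(H,h)$ outside sets of vanishing volume and boundary area. Compared with [MY], we control the boundary area, allow cusps and connected sums, and need only an integral hypothesis on the scalar curvature. The rates are also optimal.

**Theorem C.** *Given metrics $g_i$ on $M$, consider any compact smooth domains $U_i\subset H$ and embeddings $\Phi_i:U_i\to M$ with $h/4\le\Phi_i^*g_i\le4h$. Put $Z_i=M\setminus\Phi_i(U_i)$, and assume $\operatorname{Vol}_{g_i}(Z_i)+\operatorname{Vol}_h(H\setminus U_i)\to0$.*

1. *On every closed hyperbolic $M=H$ there are metrics $g_i$ satisfying (a) with $\delta_i\to0$ such that, whenever $\operatorname{Area}(\partial Z_i)=O(\delta_i)$,*
$$\liminf \operatorname{Vol}(Z_i)/\delta_i>0,\qquad\liminf\operatorname{Area}(\partial Z_i)/\delta_i^2>0 .$$
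*The same holds for (b). Consequently $C\delta$ cannot be replaced by $o(\delta)$ in Theorem A(1).*
2. *Let $M$ be the double of a compact core of a cusped hyperbolic manifold, and let $p<\infty$. There are metrics $g_i$ satisfying (b) with $\delta_i\to0$ such that $\liminf\operatorname{Area}(\partial Z_i)/\delta_i>0$ whenever the $\Phi_i$ have property A(4).*

### Method

We use Perelman's theorem as an input, and we do not address the case $\sigma(M)=0$. As in [MY], we follow worldlines of the Ricci flow with surgery.

Section 4 carries the hyperbolic pieces backward from very large times to time $1$, with linear estimates and with the cusps truncated at area comparable to $\delta$. It is related to Hamilton's persistence argument [H]. Section 5 bounds $\mathrm{Ric}+2g$ in spacetime $L^2$ down to time $0$, using a test function built from Lott's variant [L] of Perelman's reduced distance. Section 6 bounds the distortion of each worldline by a heat potential of $|\mathrm{Ric}+2g|$. This potential has Dirichlet energy $O(\delta)$, and the coarea formula then gives the area bound, as in [DS].

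**Conventions.** Constants $c,C,C_j$ depend only on $H$, $p$ and the index shown. Fix disjoint horospherical cusp neighbourhoods in $H$, and let $H_s$ be $H$ with the points of depth greater than $s$ removed. Thus $\operatorname{Vol}(H\setminus H_s)\le Ce^{-2s}$, and $H_s=H$ if $H$ is closed. Hölder norms on $H$ are computed on unit balls of $\mathbb H^3$.

## 2. The Ricci flow input

Through Section 6 we assume (a). Let $\hat g(T)$ be Perelman's Ricci flow with surgery starting at $g$. Put $t=\frac14\log(1+4T)$ and $g(t)=\hat g(T)/(1+4T)$, and write $M(t)$ for the time slice. Set
$$E=\mathrm{Ric}+2g(t),\qquad u=\operatorname{tr}E=R+6 .$$
With $\Delta_L$ the Lichnerowicz Laplacian,
$$\partial_tg=-2E,\quad \partial_t\,dV=-u\,dV,\quad(\partial_t-\Delta)u=2|E|^2-4u,\quad \partial_tE=\Delta_LE-4E. \tag{1}$$

A point *survives back to* an earlier time if its worldline exists throughout the intervening interval. We use four known facts.

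**(F1) Surgery** ([P], [KL], [B, §2]). The flow exists for all time, with an arbitrarily fine cutoff. Surgery times are discrete. Surgeries do not increase volume, and $u\ge0$ is preserved.

The part retained at a surgery is bounded by 2-spheres, which are capped by balls. By van Kampen's theorem, a loop that survives from $t$ back to $t'$ is therefore contractible in $M(t)$ if and only if it is contractible in $M(t')$.

**(F2) Long-time behaviour** ([P, §7], [KL, §§90–93]). Define an *$(s,\varepsilon)$-chart at time $t$* to be a smooth embedding $\phi:H_s\to M(t)$ that is $\pi_1$-injective on each component and satisfies
$$\|\phi^*g(t)-h\|_{C^3(H_s)}\le\varepsilon .$$
For any $s$ and $\varepsilon$, such a chart exists at all sufficiently large times.

By (1), (F1) and (F2),
$$\int_0^\infty\!\!\int_{M(t)}u\,dV\,dt\le\delta. \tag{2}$$

Fix $t_*\in(0,1)$ so that the flow is smooth on $[0,t_*]$ and
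$$\int_0^{t_*}\max|E|\,dt\le\sqrt\delta. \tag{3}$$

Let $b\le1/100$ be a sufficiently small universal constant, and put $r(t)=b\min(1,\sqrt t)$. Call $x\in M(t)$ *regular* if, for $r=r(t)$:

* $\sec\ge-r^{-2}$ on $B_t(x,r)$; and
* the $r$-ball about a lift of $x$ in the universal cover has volume at least $r^3$.

**(F3) Backward regularity** ([P, 6.3 and 6.8], in the form of [B, Proposition 3.2 and Corollary 3.3], applied to the universal covering flow as in [B, §4]). There are universal constants $\theta_0\in(0,1)$ and $K_j$ such that the following holds for a sufficiently fine cutoff. If $t\ge t_*$ and $x\in M(t)$ is regular, then $B_t(x,30r)$ survives back to $t-\theta_0r^2$, and $|\nabla^j\mathrm{Rm}|\le K_jr^{-2-j}$ on this cylinder.

The cited results concern the unnormalized flow with normalized initial data. They apply at large times $T$, to radii that are small compared with $\sqrt T$ and large compared with the surgery scale. Our radius corresponds to one comparable to $b\sqrt T$. We construct the flow after multiplying $g$ by a large constant and then scale back. This normalizes the initial data and makes $t_*$ correspond to as large a time as needed. The bounds for $j\ge1$ are Shi's estimates.

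**(F4) High curvature** (canonical neighbourhoods and Hamilton–Ivey pinching; [P], [B, §2]). There is a number $Q$, depending on $g$ and $t_*$ but not on the fineness of the cutoff, such that wherever $t\le1$ and $|\mathrm{Rm}|\ge Q$,
$$|\mathrm{Rm}|\le Cu,\qquad|\nabla|\mathrm{Rm}||\le C|\mathrm{Rm}|^{3/2},\qquad|\partial_t|\mathrm{Rm}||\le C|\mathrm{Rm}|^2 ,$$
with $C$ universal. We take $Q\ge100$. Given any $Q'$, a sufficiently fine cutoff ensures $|\mathrm{Rm}|>Q'$ on all surgery caps inserted at times $t\le1$.

We fix the flow so that this holds with $Q'$ a universal multiple of $Q$, specified in Section 5. None of the constants in our estimates depends on $t_*$, $Q$ or the cutoff.

## 3. A local estimate

For $t\ge1$ and $A\subset M(t)$, let $\mu_t(A)$ be the integral of $u\,dV\,dt'$ over the backward worldlines from $A$, for $t'\in[t-1,t]$. By (2), $\mu_t$ is a measure of total mass at most $\delta$.

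**Lemma 1.** *If $t\ge1$ and $x\in M(t)$ is regular, then on $B_t(x,4b)$,*
$$u+|\nabla^jE|^2\le C_j\,\frac{\mu_t(B_t(x,8b))}{\operatorname{Vol}B_t(x,b)} .$$

*Proof.* In the universal cover, put
$$P_a=\tilde B_t(\tilde x,ab)\times[t-a\theta_0b^2/8,\,t],\qquad a\le8 .$$
By (F3) and the lower volume bound, $P_8$ has uniformly bounded geometry. Let $I=\iint_{P_8}u$ and $N(a)=\sup_{P_a}|E|^2$.

For small $\eta>0$, test the equation for $u$ in (1) against a cutoff supported in the interior of $P_8$ and equal to $1$ on $P_7\cap\{t'\le t-\eta\}$. Since $0\le u\le C$, we get
$$\iint_{P_7\cap\{t'\le t-\eta\}}|E|^2\le CI/\eta .$$
The mean value inequality for the linear system satisfied by $E$ now gives
$$N(a)\le C(a'-a)^{-5}\big(\eta N(a')+I/\eta\big),\qquad 6\le a<a'\le7 .$$
Choosing $\eta=c(a'-a)^5$ yields $N(a)\le\frac12N(a')+C(a'-a)^{-10}I$. Iteration along $a_i=7-2^{-i/20}$ gives $N(6)\le CI$.

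Interior estimates give $|\nabla^jE|^2\le C_jI$ on $P_5$. The mean value inequality for $(\partial_t-\Delta)u\le2|E|^2$ gives $u\le CI$ there.

Finally, if a point has $n$ lifts in $\tilde B_t(\tilde x,8b)$, then every point of $B_t(x,b)$ has at least $n$ lifts in $\tilde B_t(\tilde x,17b)$. Hence $n\le C/\operatorname{Vol}B_t(x,b)$, and so $I\le C\mu_t(B_t(x,8b))/\operatorname{Vol}B_t(x,b)$. ∎

Let $\varepsilon_0>0$ be a small constant, fixed in Lemma 2, and let $\phi$ be an $(s,\varepsilon_0)$-chart at a time $t\ge1$. Since $\phi$ is a $\pi_1$-injective embedding, its lifts to universal covers are injective. So every $x\in\phi(H_{s-1})$ is regular, and $\operatorname{Vol}B_t(x,b)\ge ce^{-2s}$. Lemma 1 gives
$$\sup_{\phi(H_{s-1})}|\nabla^jE|^2\le C_j\delta e^{2s},\qquad\int_{\phi(H_{s-1})}(u+|E|^2)\,dV\le C\delta. \tag{4}$$
The second bound uses Fubini's theorem and volume doubling in the chart.

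## 4. The slice at time one

We first improve a chart away from its boundary, and then extend it further into the cusps.

**Lemma 2.** *Suppose $t\ge1$, $s\ge10$, $\delta\le e^{-2s}$, and $\phi$ is an $(s,\varepsilon_0)$-chart at time $t$. Then there are a smooth metric $g'=h+k$ on $H$ and a $\pi_1$-injective embedding $\phi':H_{s-3}\to M(t)$, with image in $\phi(H_{s-2})$, such that $\phi'^*g(t)=g'$ on $H_{s-3}$ and*
$$\|k\|_{C^2(H)}\le10^{-3},\qquad \|k\|^2_{W^{1,2}(H)}+|\operatorname{Vol}(g')-V|\le Ce^{-2s}, \tag{5}$$
$$\|k\|_{C^j(H_{s-L})}\le C_je^{-L}\qquad(5\le L\le s). \tag{6}$$

*Proof.* Let $\bar g=h+\chi(\phi^*g(t)-h)$, where $\chi$ is a cutoff with bounded derivatives, equal to $1$ on $H_{s-2}$ and to $0$ outside $H_{s-1}$. Then $\|\bar g-h\|_{C^3}\le C\varepsilon_0$. The transition region has volume at most $Ce^{-2s}$, so (4) gives
$$\int_H\big(|E(\bar g)|^2+|u(\bar g)|\big)\,dV_{\bar g}\le Ce^{-2s}. \tag{7}$$

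*Gauge.* Consider the tension field of the map $\exp Y:(H,\bar g)\to(H,h)$, for a vector field $Y$. Its linearization in $Y$ at $(\bar g,Y)=(h,0)$ is $\Delta-2$. This operator is an isomorphism $C^{3,\alpha}\to C^{1,\alpha}$, by the maximum principle and Schauder estimates on $\mathbb H^3$.

For small $\varepsilon_0$, the implicit function theorem gives a harmonic map $f=\exp Y$ with $\|Y\|_{C^{3,\alpha}}\le C\varepsilon_0$. Its lift is equivariant and $C^1$-close to the identity, so $f$ is a diffeomorphism. Set $g'=f_*\bar g$ and $\phi'=\phi\circ f^{-1}$. Then $\|k\|_{C^{2,\alpha}}\le C\varepsilon_0$, and (7) holds for $g'$.

The identity map $(H,g')\to(H,h)$ is harmonic. Therefore
$$2E(g')=-\Delta k-2k+2(\operatorname{tr}k)h+\mathcal Q,\qquad|\mathcal Q|\le C\big(|k||\nabla^2k|+|\nabla k|^2+|k|^2\big). \tag{8}$$

*Integral estimate.* Integration by parts is valid because $k$ is bounded in $C^2$ and the areas of the cusp tori tend to zero. As in Koiso's argument [K], commuting derivatives gives
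$$\int|\nabla k|^2\ge\int\nabla_ik_{jl}\nabla_jk_{il}=\int\big(|\operatorname{div}k|^2+3|k|^2-(\operatorname{tr}k)^2\big).$$
Hence the linear part of (8), paired with $k$, is at least $\int(\frac16|\nabla k|^2+\frac12|k|^2)$. Also $\int|\mathcal Q||k|\le C\varepsilon_0\|k\|_{W^{1,2}}^2$. Fix $\varepsilon_0$ small enough to absorb this term and to ensure $\|k\|_{C^2}\le10^{-3}$. Then (7) gives $\|k\|^2_{W^{1,2}}\le Ce^{-2s}$.

*Volume.* We have
$$u(g')=\operatorname{div}\operatorname{div}k-\Delta\operatorname{tr}k+2\operatorname{tr}k+a(k)*\nabla^2k+O(|k|^2+|\nabla k|^2),$$
where $a$ is smooth and $a(0)=0$. Integrating by parts and using (7) gives $|\int\operatorname{tr}k|\le Ce^{-2s}$. Since $\operatorname{Vol}(g')-V=\frac12\int\operatorname{tr}k+O(\|k\|_{L^2}^2)$, this proves (5).

*Pointwise estimate.* A unit ball of $\mathbb H^3$ centred over $H_{s-L}$ projects to $H$ with multiplicity at most $Ce^{2(s-L)}$. So the lift of $k$ has $L^2$ norm at most $Ce^{-L}$ on that ball. Applying (4) to $\phi|_{H_{s-L+3}}$ gives $|\nabla^jE(g')|\le C_je^{-L}$ there. Interior estimates for the elliptic system (8) now give (6). ∎

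**Lemma 3.** *There are $s_0\ge10$ and $\eta_0\in(0,1]$, depending only on $H$, with the following property. Suppose $t\ge1$, $s\ge s_0$ and $\delta e^{2s}\le\eta_0$. If there is an $(s,\varepsilon_0)$-chart at time $t$, then there is an $(s+2,\varepsilon_0/2)$-chart at time $t$.*

*Proof.* If $H$ is closed, use (6) with $L=s$. Otherwise fix a large $L$, to be specified at the end. Suppose there are counterexample slices $(X_i,g_i)$ with $s_i\to\infty$ and $\delta_ie^{2s_i}\to0$. Let $\phi_i'$ and $g_i'$ be given by Lemma 2.

*Step 1: the limit near the boundary.* On the universal cover of each cusp, use coordinates $(y,z)\in\mathbb R^2\times\mathbb R$ in which $h=dz^2+e^{-2z}|dy|^2$ and $z=0$ at depth $s_i-L$. In these coordinates the deck lattice is a fixed lattice scaled by $e^{-(s_i-L)}$.

By (6), a subsequence of $g_i'$ converges smoothly on $\mathbb R^2\times[-2,1]$. The limit is invariant under all translations in $y$, and it is hyperbolic by (4).

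Let $\Omega_i=X_i\setminus\operatorname{int}\phi_i'(H_{s_i-L})$. Its boundary is strictly convex. Let $F_i(y,z)$ be the normal exponential map of $\partial\Omega_i$, with $z>0$ pointing into $\Omega_i$. For $-1\le z\le0$, the map $\phi_i'^{-1}\circ F_i$ is $Ce^{-L}$-close to the identity in $C^4$. On this range $F_i^*g_i$ converges smoothly to a translation-invariant hyperbolic metric $G=dz^2+\gamma_z$.

The shape operator $S=-\frac12\gamma_z^{-1}\partial_z\gamma_z$ is close to $I$. It satisfies $S'=S^2-I$, and the Gauss equation gives $\det S=1$. So on each cusp, after a linear change of $y$ in the second case,
$$G=dz^2+e^{-2z}\gamma_0\qquad\text{or}\qquad G=dz^2+\sinh^2(\rho-z)\,dy_1^2+\cosh^2(\rho-z)\,dy_2^2 \tag{9}$$
with $0<\rho<\infty$. Put $\rho=\infty$ in the first case. These formulas define $G$ for all $z<\rho$. The resulting space is $\mathbb H^3$, or the universal cover of the complement of a geodesic in $\mathbb H^3$. From now on, $\rho$ denotes the minimum over the cusps.

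*Step 2: continuation.* For $0\le d<\rho$ consider the statement

> $(J_d)$ For large $i$, $F_i$ embeds $\partial\Omega_i\times[-1,d]$, and $F_i^*g_i\to G$ smoothly on $\mathbb R^2\times[-1,d]$ for every cusp.

We know $(J_0)$. We show that $(J_d)$ implies both $\rho>d+b$ and $(J_{d+b})$.

Assume $(J_d)$. The $G$-ball of radius $b$ about a point of level $d-2b$ is isometric to a ball in $\mathbb H^3$. The tori $\partial\Omega_i$ are $\pi_1$-injective, so the lifts of $F_i$ are injective. Thus, for large $i$, all points of level $d-2b$ are regular. Their $b$-balls have volume at least $c'e^{-2s_i}$, with $c'>0$ independent of $i$.

By Lemma 1, $E$ and all its derivatives tend to zero uniformly along the normal geodesics for $z\le d+\frac32b$. In dimension three $E$ determines the curvature tensor. So on this range the Jacobi fields converge to the hyperbolic ones described by (9).

Suppose $\rho\le d+b$, and let $T_i\subset\partial\Omega_i$ be a torus realizing $\rho$. The limiting Jacobi determinant changes sign at $\rho$. Hence, for large $i$, every normal geodesic from $T_i$ has a focal point before $d+\frac32b$.

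Let $\Omega'$ be the component of $\Omega_i$ containing $T_i$. Its boundary is convex, so a shortest path in $\Omega'$ from $T_i$ to any point is a normal geodesic with no focal point before its end. Thus $\Omega'$ is covered by normal segments of length at most $d+\frac32b$, and so it is negatively curved. A compact negatively curved manifold with convex boundary has no $\mathbb Z^2$ in its fundamental group, by Preissmann's theorem (see [BH]). This contradicts the $\pi_1$-injectivity of $T_i$.

So $\rho>d+b$. Differentiating the Jacobi equation in $y$ gives smooth convergence $F_i^*g_i\to G$ up to level $d+b$. In particular there are no focal points up to this level, and the level surfaces are strictly convex.

Suppose the normal injectivity radius $\iota$ of $\partial\Omega_i$ in $\Omega_i$ were at most $d+b$. Then two distinct normal segments of length $\iota$ would end at one point $q$. Choose $\xi\ne0$ tangent at $q$ to both level sheets. For each sheet, $dz(\xi)=0$ and $\nabla^2z(\xi,\xi)<0$. So for small $\lambda\neq0$, the point $\exp_q(\lambda\xi)$ has two preimages of level less than $\iota$. This contradiction proves $(J_{d+b})$.

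By induction, $\rho=\infty$ and $(J_{L+2})$ holds.

*Step 3: the new chart.* Interpolate in coordinates between the identity for $z\le-1$ and $\phi_i'^{-1}\circ F_i$ for $-\frac12\le z\le0$. The resulting map $\psi_i$ is equivariant, fixes $\{z=0\}$, and is $Ce^{-L}$-close to the identity in $C^4$. So it is a diffeomorphism of $H_{s_i-L}$.

Use $\phi_i'\circ\psi_i$ on $H_{s_i-L}$ and $F_i$ on $0\le z\le L+2$. This defines a $\pi_1$-injective embedding of $H_{s_i+2}$. On the second region the error converges to $e^{-2z}(\gamma_0-|dy|^2)$. This tensor has constant coefficients in the frame $e^z\partial_{y_1},e^z\partial_{y_2},\partial_z$, so its $C^3$ norm is at most $Ce^{-L}$.

The total $C^3$ error is therefore at most $Ce^{-L}+o(1)$, with $C$ independent of $L$. Choosing $L$ with $Ce^{-L}<\varepsilon_0/4$ gives a contradiction. ∎

If $\delta\ge\eta_0e^{-2s_0}$, Theorem A holds with $W\equiv1$. We therefore assume $\delta$ is smaller, and define $s$ by
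$$\delta e^{2s}=\eta_0 .$$

**Proposition 4.** *There is an $(s,\varepsilon_0)$-chart at time $1$.*

*Proof.* By (F2) there is one at some large time. Suppose there is one at a time $t\ge1$. Lemma 3 gives an $(s+2,\varepsilon_0/2)$-chart at time $t$, and the images of the points of $H_{s+1}$ are regular.

By (F3) these points survive backward for a definite time, and the pulled-back metric changes at a bounded rate in $C^3$. By (F1), $\pi_1$-injectivity is preserved. So there are $(s,\varepsilon_0)$-charts at all times in $[t-c,t]$, with $c>0$ independent of $t$. Finitely many such steps reach time $1$. ∎

Apply Lemma 2 at time $1$, put $n=s-3$, and identify $H_n$ with its image under $\phi'$. Then $g(1)=g'=h+k$ on $H_n$, we have $\|k\|_{C^2}\le10^{-3}$, and
$$\|k\|_{W^{1,2}}^2+|\operatorname{Vol}(g')-V|+\int_{H_n}u(\cdot,1)\,dV+e^{-2n}\le C\delta. \tag{10}$$
We label worldlines by their points at time $1$.

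## 5. An $L^2$ estimate down to time zero

Let $\mathcal G$ be the set of $(y,t)\in H_{n-1}\times(0,1]$ such that $y$ survives back to $t$ and $h/4\le g(t)\le4h$ at $y$.

**Proposition 5.** $\displaystyle\iint_{\mathcal G}|E|^2\,dV_h\,dt\le C\delta.$

Integrating the equation for $u$ directly would produce the uncontrolled term $\iint u^2$. The following test function cancels that term and avoids the surgeries.

*Proof.* Choose a smooth $f:M(1)\to[0,2]$ with bounded $C^2$ norm, equal to $0$ on $H_{n-1}$ and to $2$ outside $H_{n-1/2}$. Put $\tau=1-t$. For a spacetime curve $\gamma:[0,\bar\tau]\to\bigcup_t M(t)$ with $\gamma(\tau)\in M(1-\tau)$, avoiding the surgery caps and with spatial velocity $X$, define
$$\mathcal A(\gamma)=f(\gamma(0))+\tfrac12\int_0^{\bar\tau}(u+|X|^2)\,d\tau .$$
Let $\ell$ at a spacetime point be the infimum of $\mathcal A$ over curves ending there, with $\inf\emptyset=\infty$. Set
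$$\psi=(e^{-\ell}-e^{-2})_+ .$$

*Support.* A curve with $\mathcal A<2$ starts in $H_{n-1/2}$, where $|\mathrm{Rm}|\le Q$. By (F4), wherever $|\mathrm{Rm}|\ge Q$ along it,
$$\Big|\frac d{d\tau}\log|\mathrm{Rm}|\Big|\le C(u+|X|^2).$$
So $|\mathrm{Rm}|\le e^{4C}Q$ along the curve. Take $Q'=2e^{4C}Q$ in (F4).

These curves then cross each of the finitely many surgery slices within a fixed compact subset of the retained region. By the bound on $\int|X|^2$, they stay in a slightly larger compact subset at nearby times. Hence they all lie in one compact subset of the smooth part of spacetime.

By the direct method, smooth minimizers exist wherever $\ell<2$, and $\min(\ell,2)$ is lower semicontinuous. Perturbing minimizers shows that it is also upper semicontinuous. Thus $\psi$ is continuous, with compact support in the smooth part of spacetime over $0\le t\le1$.

*Differential inequality.* We claim that
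$$(\partial_\tau-\Delta+u)\psi\le C \tag{11}$$
in the sense of distributions.

Let $\gamma$ be a minimizer with $\mathcal A(\gamma)<2$ and $0<\bar\tau<1$. It satisfies $\nabla_XX+2E(X)=\frac12\nabla u$ and $X(0)=\nabla f$. Since $\partial_\tau g=2E$, it follows that
$$\frac d{d\tau}(|X|^2-u)=-2E(X,X)-\partial_\tau u. \tag{12}$$

The equation $\nabla_XY=-E(Y)$ preserves inner products along $\gamma$. Vary $\gamma$ to $\exp_{\gamma(\tau)}Y(\tau)$ using its solutions $Y$, and also vary the final time. The actions of these curves define a smooth function $\beta\ge\ell$ near the endpoint of $\gamma$, with equality at the endpoint. There the first variation gives
$$\nabla\beta=X,\qquad\partial_\tau\beta=\tfrac12(u-|X|^2).$$
The traced second variation is
$$\Delta\beta=\Delta f(\gamma(0))+\int_0^{\bar\tau}\Big(\tfrac12\Delta u+|E|^2-\mathrm{Ric}(X,X)-2\operatorname{div}E(X)+\nabla_Xu\Big)d\tau .$$
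The last two terms cancel by the Bianchi identity. By (1), $\frac12\Delta u+|E|^2=-\frac12\partial_\tau u+2u$. Using $\mathrm{Ric}=E-2g$ and (12), we obtain
$$\Delta\beta=\Delta f(\gamma(0))+\tfrac12\big[|X|^2-u\big]_0^{\bar\tau}+2\int_0^{\bar\tau}(u+|X|^2)\,d\tau .$$
Therefore, at the endpoint,
$$e^{\beta}(\partial_\tau-\Delta+u)e^{-\beta}=\Big(\Delta f-\tfrac12|\nabla f|^2+\tfrac12u\Big)(\gamma(0))+2\int_0^{\bar\tau}(u+|X|^2)\,d\tau\le C .$$

Since $\beta\ge0$ and $u\ge0$, the function $e^{-\beta}-e^{-2}$ is a lower barrier for $\psi$ satisfying (11) at the endpoint. Where $\psi=0$, the zero function is such a barrier. So (11) holds in the viscosity sense. For linear equations with smooth coefficients, continuous viscosity subsolutions are distributional subsolutions [I]. This proves the claim.

*Conclusion.* Test (11) against $u\ge0$. By (1), (2) and (10),
$$2\iint|E|^2\psi\,dV\,dt\le\int_{H_n}u(\cdot,1)\,dV+C\iint u\,dV\,dt\le C\delta .$$
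For $(y,t)\in\mathcal G$ we have
$$\int_t^1u(y,t')\,dt'=\log\frac{dV_{g(t)}}{dV_{g(1)}}(y)\le\log9<3 .$$
Using the worldline of $y$ as a competitor gives $\ell\le3/2$. So $\psi\ge c$ on $\mathcal G$, where also $dV_h\le8\,dV_{g(t)}$. ∎

## 6. The heat potential, and Theorem A in case (a)

Define $F:H\times(0,1]\to[0,\infty)$ by $F=|E|$ on $\mathcal G\cap\{t\ge t_*/2\}$ and $F=0$ elsewhere. Put
$$q(x,t)=\big(e^{t\Delta_h}F(\cdot,t)\big)(x),\qquad w(x)=\int_0^1q(x,t)\,dt .$$
The function $w$ is smooth, since $F\in L^2$ vanishes for small $t$.

For $\lambda\ge0$ we have $(1+\lambda)\int_0^1e^{-2\lambda t}dt\le\frac32$. By the spectral theorem,
$$\int_0^1\|(1-\Delta_h)^{1/2}e^{t\Delta_h}\xi\|^2_{L^2}\,dt\le\tfrac32\|\xi\|^2_{L^2}\qquad\text{for all }\xi\in L^2(H).$$
Duality and Proposition 5 give
$$\|w\|^2_{W^{1,2}(H)}\le\tfrac32\iint F^2\le C\delta. \tag{13}$$

**Proposition 6.** *There is a constant $C_*$ with the following property. If $x\in H_{n-2}$ and $C_*w(x)<1/200$, then $x$ survives back to $t_*$ and*
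$$\int_{t_*}^1|E|(x,t)\,dt\le C_*w(x).$$

*Proof.* Let $D(t)$ be the closed $h$-ball about $x$ of radius $2b\sqrt t$. When it survives back to $t$, put $e(t)=\max_{D(t)}|E|(\cdot,t)$. For $t_1\in[t_*,1]$ consider the statement

> $(I_{t_1})$ For every $t\in[t_1,1]$, the ball $D(t)$ survives back to $t$ and $t\,e(t)\le1$. Moreover $\int_{t_1}^1e(t)\,dt\le1/100$.

The statement $(I_1)$ holds because $\|k\|_{C^2}\le10^{-3}$. Assume $(I_{t_1})$, and let $t\in[t_1,1]$.

The balls $D(t)$ increase with $t$. So (1) gives $h/1.1\le g(t)\le1.1\,h$ on $D(t)$. In particular $B_t(x,r(t))\subset D(t)$, and $|\sec|\le3/t\le r(t)^{-2}$ there. By (F1), the ball in $\mathbb H^3$ covering $D(t)$ maps injectively to the universal cover of the corresponding component of $M(t)$. Hence $x$ is regular at every time $t\in[t_1,1]$.

We claim that, for a small universal $\theta\in(0,\frac12)$, the cylinder
$$P(t)=B_h\big(x,2(1+\theta)b\sqrt t\big)\times[(1-\theta)t,\,t]$$
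lies in $\mathcal G$, and that $|\mathrm{Rm}|\le C/t$ on it.

To see this, put $t'=\min(1,(1+\theta)^2t)$. Either the base of $P(t)$ lies in $D(t')$, or $t'=1$. In both cases $g(t')$ is within a factor $1.1$ of $h$ on the base, so the base lies in $B_{t'}(x,30r(t'))$. Apply (F3) at $(x,t')$. For small $\theta$, its time interval contains $[(1-\theta)t,t']$. On this subinterval the metric changes by a factor at most $e^{C\theta}\le2$. This proves the claim.

On $P(t)$ we have $(\partial_t-\Delta)|E|\le Ct^{-1}|E|$ weakly. Apply the $L^1$ parabolic mean value inequality on the lifted cylinder $\tilde P(t)\subset\mathbb H^3\times\mathbb R$. The heat kernel of $\mathbb H^3$ at a time $t''\le1$ is at least $c\,t''^{-3/2}$ at distances up to $\sqrt{t''}$. Therefore
$$e(t)\le Ct^{-5/2}\iint_{\tilde P(t)}|E|\le\frac Ct\int_{(1-\theta)t}^tq(x,t'')\,dt''.$$
By Fubini's theorem, for a universal constant $C_*$,
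$$t\,e(t)\le C_*w(x),\qquad\int_{t_1}^1e(t)\,dt\le C_*w(x). \tag{14}$$

If $C_*w(x)<1/200$, then (14) improves both inequalities in $(I_{t_1})$ by at least a factor of two. The claim also shows that $e$ is defined and continuous on $[(1-\theta)t_1,1]$. So the set of $t_1$ for which $(I_{t_1})$ holds is open and closed in $[t_*,1]$. Thus (14) holds with $t_1=t_*$. ∎

*Proof of Theorem A in case (a).* Let $\kappa:H\to[0,1]$ be a $1$-Lipschitz function equal to $0$ on $H_{n-4}$ and to $1$ outside $H_{n-3}$. Define
$$W=\min\big\{1,\ 2|k|+200C_*w+2\sqrt\delta+\kappa\big\}.$$
Conclusion 1 follows from (10) and (13).

By Proposition 6, every point of $\{W<1\}$ survives back to $t_*$, and hence to time $0$. Let $\Phi$ send it to the initial point of its worldline. This map is an injective local diffeomorphism, so it is an embedding. Conclusion 4 follows from (F1) and the $\pi_1$-injectivity of $H_n\subset M(1)$.

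Integrating $\partial_tg=-2E$, and using (3) and Proposition 6, shows that $\Phi^*g$ is within a factor $\exp(2|k|+2C_*w+2\sqrt\delta)$ of $h$. This gives conclusion 2.

Finally, $u\ge0$, so volume does not increase along worldlines. By (10),
$$\operatorname{Vol}_g\Phi(A)\ge\operatorname{Vol}_{g'}A\ge V-C\delta-2\operatorname{Vol}_h(H\setminus A).$$
Since $\operatorname{Vol}(g)\le V+\delta$, conclusion 3 follows. ∎

## 7. Case (b) and Corollary B

*Proof of Theorem A in case (b).* We may assume $\delta\le1$. Since $\sigma(M)<0$, there is a conformal metric $\check g=v^4g$ with scalar curvature $-6$. Thus $-8\Delta v+R_gv=-6v^5$.

Let $p'\in[1,3)$ be the exponent conjugate to $p$. Write $\langle\cdot\rangle$ for the $g$-average, and put
$$y=v^2,\qquad \alpha=\langle y^3\rangle^{1/3},\qquad\alpha'=\langle y^{p'}\rangle^{1/p'}\le\alpha .$$
Multiplying the equation by $v$ and applying Hölder's inequality gives
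$$\tfrac43\langle|\nabla v|^2\rangle+\alpha^3\le(1+\delta)\alpha' .$$
Also $V\alpha^3=\operatorname{Vol}(\check g)\ge V$. It follows that
$$1\le\alpha^2\le1+\delta,\qquad\alpha'\ge(1+\delta)^{-1},\qquad\langle|\nabla v|^2\rangle\le C\delta .$$

Because $p'<3$, we have
$$p'y^3-3y^{p'}+3-p'\ge c(y-1)^2(1+y)\qquad(y\ge0).$$
Indeed, the left side vanishes only at $y=1$, has a nondegenerate minimum there, and grows cubically. Averaging gives
$$\int_M\big(|\nabla v|^2+(v^2-1)^2(1+v^2)\big)\,dV_g\le C\delta. \tag{15}$$

Case (a) applies to $\check g$ with deficit $C\delta$, and gives $\check W$ and $\Phi$. Put
$$W=\min\{1,\ \check W+4|\log v|\circ\Phi\}\quad\text{on }\{\check W<1\},$$
and $W=1$ elsewhere. This function is Lipschitz. Conclusions 2 and 4 hold for the restriction of $\Phi$ to $\{W<1\}$.

On $\{W<1\}$, the function $v\circ\Phi$ is bounded above and below, and $\Phi^*g$ is comparable to $h$. So (15) gives $\int|\nabla W|^2\le C\delta$. Also
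$$\int_HW^2\le2\int_H\check W^2+C\int_M\min(1,|\log v|^2)\,v^6\,dV_g\le C\delta .$$
This proves conclusion 1.

For every measurable $Z\subset M$, (15) gives
$$\operatorname{Vol}_gZ\le64\operatorname{Vol}_{\check g}Z+\operatorname{Vol}_g\{v<\tfrac12\}\le64\operatorname{Vol}_{\check g}Z+C\delta .$$
This proves conclusion 3. ∎

*Proof of Corollary B.* Choose a smooth function $W_1$, equal to $1$ outside a compact set, with $|W_1-W|\le\varepsilon/8$ and $\|W_1\|^2_{W^{1,2}}\le C\delta$. Let $\nu=\operatorname{Vol}_h\{W_1>\varepsilon/2\}$.

Chebyshev's inequality gives $\nu\le C\delta/\varepsilon^2$. If $H$ is closed, the Sobolev embedding $W^{1,2}\subset L^6$ also gives $\nu\le C\delta^3/\varepsilon^6$.

By the coarea formula and Sard's theorem, there is a regular value $a\in(\varepsilon/2,3\varepsilon/4)$ with
$$\operatorname{Area}_h\{W_1=a\}\le\frac C\varepsilon\int_{\{W_1>\varepsilon/2\}}|\nabla W_1|\le\frac C\varepsilon\sqrt{\delta\nu}.$$
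Take $U=\{W_1\le a\}$. All the assertions now follow from conclusions 1–3 of Theorem A. ∎

## 8. Optimality

*Proof of Theorem C(1).* Fix $o\in H$, let $m\to0$, and put $a=m^{5/3}$. Choose a smooth function $0\le\chi\le Ca^{-3}$ supported in $B_h(o,a)$, with integral $1$. Solve $(-\Delta_h+3)\zeta=m\chi$. The Green function is comparable to the reciprocal of the distance, so
$$\zeta\asymp\frac{m}{a+d(o,\cdot)} .$$
The metric $g_m=(1+\zeta)^4h$ satisfies
$$R\ge-6\,\frac{1+5\zeta}{(1+\zeta)^5}\ge-6,\qquad\delta_m:=\operatorname{Vol}(g_m)-V\asymp m+\frac{m^6}{a^3}\asymp m .$$

Let $U,\Phi,Z$ be as in the statement, with $\operatorname{Area}(\partial Z)=O(m)$. The sphere $\partial B_h(o,m)$ has $g_m$-area $O(m^2)$. So the set $D=\Phi(U)\cap B_h(o,m)$ has $g_m$-volume $O(m)$ and $g_m$-perimeter $O(m)$. The isoperimetric inequality of $H$, applied to $\Phi^{-1}(D)$, gives $\operatorname{Vol}_{g_m}D=O(m^{3/2})$.

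The ball $B_h(o,a)$ has $g_m$-volume comparable to $m$, and $1+\zeta\asymp m/a$ on it. Hence $\operatorname{Vol}_{g_m}Z\ge cm$, and $Z$ has $h$-density $1-o(1)$ in $B_h(o,a)$.

On the other hand, $\operatorname{Vol}_hZ\le\operatorname{Vol}_{g_m}Z\to0$. So there is a small radius $r\ge a$ such that $Z$ has $h$-density $1/2$ in $B_h(o,r)$. The relative isoperimetric inequality gives $\operatorname{Area}_h(\partial Z\cap B_h(o,r))\ge cr^2$. Therefore
$$\operatorname{Area}_{g_m}(\partial Z)\ge c\,(1+m/r)^4r^2\ge cm^2 .$$

Rescaling $g_m$ to volume $V$ gives examples for (b), to which the same argument applies. Finally, if $\|W\|^2_{W^{1,2}}$ were $o(\delta_m)$, the proof of Corollary B would give boundary area $o(\delta_m^2)$, which we have just excluded. ∎

*Proof of Theorem C(2).* Let $N$ be the cusped manifold, so that $H=N\sqcup N$. Attach to each boundary torus of $N_s$ a collar with metric
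$$dz^2+\omega(z)^2\,h|_{\partial N_s},\qquad0\le z\le1 .$$
Here $\omega>0$ is a fixed function, equal to $e^{-z}$ near $0$ and constant near $1$.

Doubling gives a smooth metric on $M$ of volume $V+O(e^{-2s})$. Its scalar curvature is uniformly bounded, and equals $-6$ outside a set of volume $O(e^{-2s})$. After rescaling, it satisfies (b) with $\delta=Ce^{-2s}$. Every noncontractible loop has length at least $ce^{-s}$.

Suppose $\operatorname{Area}_h(\partial U)=o(e^{-2s})$ along a sequence $s\to\infty$. The Cheeger constant of $N$ is positive, so $\operatorname{Vol}_h(H\setminus U)=o(e^{-2s})$ as well.

Fix $L$. The part of a cusp between depths $s+L$ and $s+L+1$ is foliated by noncontractible closed horocycles of length comparable to $e^{-s-L}$. By Fubini's theorem and the area formula, the proportion of these that meet $\partial U$ or lie in $H\setminus U$ tends to zero. So one of them lies in $U$.

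By A(4), its image is a noncontractible loop of length at most $Ce^{-s-L}$. For large $L$ this is a contradiction. ∎
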